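# A Short Proof of a Surjectivity Criterion for $p$-adic Representations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give an elementary proof of Vasiu's surjectivity criterion for closed subgroups of reductive groups over Witt rings, and we remove its extra hypotheses at $p=2$. As printed, the criterion is false for one adjoint group, $SO_7$ over $\mathbb Z_2$. We give a counterexample in that case and prove all the others.

## §1. Introduction

Let $k$ be a finite field of characteristic $p$, let $W$ be its ring of Witt vectors, and let $W_n:=W/p^nW$. Let $G$ be a reductive group scheme over $W$, with adjoint group $G^{\rm ad}$, maximal abelian quotient $G^{\rm ab}$ and maximal central torus $T$. Put $\tilde G:=G/T$. Let $K$ be a closed subgroup of $G(W)$, for instance the image of a Galois group acting on a Tate module.

**1.1. The problem.** Suppose that $p$ divides the degree of the simply connected cover of $\tilde G$. Then $K$ can surject onto $\tilde G(k)$ without surjecting onto $\tilde G(W)$. The main theorem of Vasiu's paper [13], Theorem 2.4.1, asserts that under five conditions this cannot happen if $K$ also surjects onto $G^{\rm ab}(W)$.

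The proof in [13], the only one we know, has three ingredients.

- It uses the description of the submodules of the adjoint representation in [12, §3]. That description relies on Curtis–Steinberg theory, on tables of ideals, and on a case study of the twisted types.
- For the types $B$ and $C$ with $p=2$, it uses the main theorem of [12], hence the classification of the groups for which reduction from $W_2$ to $k$ splits.
- It uses two further arguments to pass from level $4$ to level $8$.

Related lifting theorems are due to Serre [11, IV, 3.4], Weigel [14], Landesman, Swaminathan, Tao and Xu [8], and Böckle and Arias-de-Reyna [1].

**1.2. Abstract theory.** In §2 we replace the first ingredient by two short lemmas on the highest root, which treat split and twisted groups together. We replace the second by one computation with block matrices. The third disappears, because one induction handles all primes and all levels. We use only Chevalley's formulas, standard structure theory, Lang's theorem, and the lemmas of Hensel and Goursat. No result of [12] or [13] is used.

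The outcome, Theorem 2.4.1 below, differs from [13, 2.4.1] in two ways. Surjectivity needs neither the fifth condition of [13] nor the linearity assumption that accompanies it. On the other hand, we exclude $\tilde G=SO_7$ over $\mathbb Z_2$. This cannot be avoided: the printed statement fails for every $G$ with this quotient that satisfies its conditions (see 4.1).

Working through the congruence filtration is Serre's method. The ideas of obtaining elements of level one from $G^{\rm ab}$, and elements of higher level from commutators, are taken from [13]. The facts in 2.2 can be extracted from the known structure of the adjoint module ([7], [12]); what we offer is their direct proof. The normalized Killing form is standard (see [6]). The non-splitting of $GL_n(W_2)\to GL_n(k)$ behind 2.3 goes back to Sah [10]. Merkurjev and Scavia [9] detect it on Klein four-groups, and the passage to a diagonal block also occurs in [8].

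**1.3. Applications and examples.** In §3 we recover the criterion for symplectic similitude groups that [13, §4] applies to Jacobians. In §4 we give the counterexample.

## §2. Subgroups of reductive groups over Witt rings

In 2.1 we fix notations. In 2.2 we study the adjoint module, and in 2.3 the first congruence level. In 2.4 we state and prove the theorem.

**2.1. Notations and conventions.** For a smooth affine group scheme $F$ over $W$ and $n\ge1$, let $F^{(n)}:=\operatorname{Ker}(F(W)\to F(W_n))$. This is a pro-$p$ group. We identify $F^{(n)}/F^{(n+1)}$ with $\operatorname{Lie}(F_k)$, and we call the image of $y\in F^{(n)}$ its *class*. The identification is functorial, and conjugation induces the adjoint action of $F(k)$. Expanding matrices gives the following rule, for all $p$ and $n$.

> **(C)** If $x\in F^{(1)}$ and $y\in F^{(n)}$ have classes $X$ and $Y$, then $xyx^{-1}y^{-1}$ lies in $F^{(n+1)}$ and has class $[X,Y]$.

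A smooth epimorphism $F\to F'$ maps $F^{(n)}$ onto $F'^{(n)}$. If its kernel has connected fibres, it also maps $F(W)$ onto $F'(W)$, by Lang's theorem.

**2.2. The adjoint module.** Let $l$ be a finite field of characteristic $p$. Let $H$ be an absolutely simple adjoint group over $W(l)$, with simply connected cover $H^{\rm sc}$. Put
$$\Gamma:=H^{\rm sc}(l),\qquad \mathfrak g:=\operatorname{Lie}(H_l),\qquad \mathfrak s:=\operatorname{Lie}(H^{\rm sc}_l),\qquad \mathfrak g':=\operatorname{Im}(\mathfrak s\to\mathfrak g).$$
A *submodule* of $\mathfrak g$ is an additive subgroup $M$ stable under $\Gamma$. We write $[\Gamma,M]$ for the submodule of $M$ generated by the elements $(g-1)X$, with $g\in\Gamma$ and $X\in M$.

Fix a Borel subgroup of $H_l$ and a maximal torus in it, both defined over $l$. Let $\mathfrak t$ be the Lie algebra of this torus. Over $\bar l$ we use Chevalley's root vectors $e_\beta$, coroots $h_\beta=[e_\beta,e_{-\beta}]$ and root elements $x_\beta(a)$ (see [3, Ch. 4]). We write $X=X_{\mathfrak t}+\sum X_\beta e_\beta$.

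The $e_\beta$ and $h_\beta$ span $\mathfrak s\otimes\bar l$. As $H$ is adjoint, no root vanishes on $\mathfrak t$, and the roots have no common zero on $\mathfrak t$ other than $0$. In particular $\mathfrak g'=[\mathfrak g,\mathfrak g]$. Moreover $\mathfrak g'\ne\mathfrak g$ if and only if $p$ divides the index of connection of the root system.

The highest root $\theta$ is fixed by Frobenius. So its $SL_2$ is defined over $l$, and we may take $e_{\pm\theta}$ rational. Give $e_\beta$ the *degree* $\langle\beta,\theta^\vee\rangle$, and give the Cartan subalgebra degree $0$. This defines gradings of $\mathfrak g$ and $\mathfrak s$ over $l$, with degrees between $-2$ and $2$, and $\mathfrak g_{\pm2}=le_{\pm\theta}$.

The root groups of positive degree generate a unipotent $l$-group, whose quotient by the root group of $\theta$ is the vector group $\mathfrak g_1$. By Lang's theorem each $v\in\mathfrak g_1$ lifts to a rational point $u_v\in\Gamma$ of this unipotent group. For $Y$ of degree $i$ we have $(u_v-1)Y\equiv[v,Y]$ modulo degrees $\ge i+2$.

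The element $x_\theta(a)-1$ raises degrees by at least $2$, and it sends $e_{-\theta}$ to $ah_\theta-a^2e_\theta$. Hence, for $X$ in $\mathfrak g$ or in $\mathfrak s$,
$$(x_\theta(1)-1)X\equiv X_{-\theta}h_\theta\quad\text{modulo degrees}\ \ge1,\tag{1}$$
$$(u_v-1)(x_\theta(1)-1)X\equiv-X_{-\theta}\,v\quad\text{modulo degree } 2.\tag{2}$$

**2.2.1. Lemma.** *The orbit $\Gamma e_\theta$ spans $\mathfrak s$ over $l$. A submodule of $\mathfrak g$ that contains a non-zero multiple of $e_\theta$ contains $\mathfrak g'$.*

*Proof:* Let $N$ be the $\bar l$-span of the orbit. It contains $e_{-\theta}$, hence $h_\theta$. By (2) with $X=e_{-\theta}$, it contains $e_\beta$ for every root $\beta$ of positive degree.

Any root $\beta$ can be moved to positive degree by an element of the Weyl group represented in $\Gamma$. Indeed, the sum $\mu$ of the Frobenius conjugates of $\beta$ is non-zero, because they all have the same sign. The shortest $w$ that makes $\mu$ dominant is unique. So it is fixed by Frobenius, and by Lang's theorem it is represented in $\Gamma$. The number $\langle w\mu,\theta^\vee\rangle$ is positive, and it is a positive multiple of the degree of $w\beta$.

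Thus $N$ contains all the $e_\beta$. If $\beta$ has degree $1$, choose $v\in\mathfrak g_1$ with $v_\beta\neq0$. The Cartan component of $(u_v-1)e_{-\beta}$ is $v_\beta h_\beta$, so $h_\beta\in N$. By the preceding paragraph $N$ contains all the $h_\beta$. This proves the first assertion.

The elements $\theta^\vee(a)$ multiply $e_\theta$ by $a^2$, and the squares generate $l$ additively. So a submodule as in the second assertion contains $le_\theta$. It therefore contains the $l$-span of $\Gamma e_\theta$, which is $\mathfrak g'$. $\square$

Put $c_\beta:=|\theta|^2/|\beta|^2\in\{1,2,3\}$. In characteristic zero, scale the Killing form so that $\kappa(e_\theta,e_{-\theta})=1$. Then $\kappa(e_\beta,X)=c_\beta X_{-\beta}$ and $\kappa(h_\beta,X)=c_\beta\beta(X_{\mathfrak t})$. So $\kappa$ pairs integrally the Lie algebras of the simply connected and the adjoint Chevalley groups over $\mathbb Z$. Reducing modulo $p$, we get an $H(l)$-invariant pairing $\kappa:\mathfrak s\times\mathfrak g\to\bar l$. Its kernel in $\mathfrak g$ is the $H(l)$-stable subspace
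$$\mathfrak n:=\{X\in\mathfrak g\mid c_\beta X_\beta=0\ \text{ and }\ c_\beta\beta(X_{\mathfrak t})=0\ \text{ for all roots }\beta\}.$$
If $p$ divides no $c_\beta$, then $\mathfrak n=0$.

**2.2.2. Lemma.** *Assume that $H$ is not $PGL_2$ over $\mathbb Z_2$. If a submodule $M$ of $\mathfrak g$ is not contained in $\mathfrak n$, then $\mathfrak g'\subset[\Gamma,M]$.*

*Proof:* As $\Gamma e_\theta$ spans $\mathfrak s$, some $X\in M$ has $X_{-\theta}=\kappa(e_\theta,X)\neq0$. By 2.2.1 it suffices to find a non-zero multiple of $e_\theta$ in $[\Gamma,M]$. If $p$ is odd, (1) provides one:
$$(x_\theta(1)-1)^2X=-2X_{-\theta}e_\theta.\tag{3}$$

Let $p=2$. Outside the types $A_1$ and $C_r$ (we count $B_2$ as $C_2$), the root $\theta$ is a sum of two long roots. So there are $v,v'\in\mathfrak g_1$ with $[v',v]\neq0$. By (2),
$$(u_{v'}-1)(u_v-1)(x_\theta(1)-1)X=X_{-\theta}[v',v]$$
is a non-zero multiple of $e_\theta$.

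In type $A_1$ we have $h_\theta=0$ in $\mathfrak g$, and $(x_\theta(a)-1)X=(a\theta(X_{\mathfrak t})+a^2X_{-\theta})e_\theta$. As $|l|>2$, this is non-zero for some $a\in l$.

In type $C_r$ with $r\ge2$, the group is split and $\theta=2\varepsilon_1$. Put $\beta:=\varepsilon_1+\varepsilon_2$ and $\gamma:=\varepsilon_1-\varepsilon_2$. Since $[e_\beta,e_\gamma]=\pm2e_\theta=0$, the element $x_\beta(a)$ fixes $\mathfrak g_1\oplus\mathfrak g_2$ pointwise. So (1) gives
$$(x_\beta(a)-1)(x_\theta(1)-1)X=aX_{-\theta}e_\beta.$$
Hence $[\Gamma,M]$ contains all short root spaces, and we may delete the short root components of $X$. Modulo the short root spaces, $(x_\beta(1)-1)X$ is then $Y:=X_{-\theta}e_{2\varepsilon_2}+X_{-2\varepsilon_2}e_\theta$. So $Y\in M$. Finally $(x_\gamma(1)-1)Y=X_{-\theta}(e_\beta+e_\theta)$, whence $X_{-\theta}e_\theta\in[\Gamma,M]$. $\square$

**2.3. Proposition.** *Assume that $\mathfrak g'\neq\mathfrak g$ and that $H$ is neither $PGL_2$ nor $SO_7$ over $\mathbb Z_2$. Let $L$ be a subgroup of $H(W_2(l))$ whose reduction contains the image of $\Gamma$, and let $M:=L\cap\mathfrak g$. If $M+\mathfrak g'=\mathfrak g$, then $M=\mathfrak g$ and $\mathfrak g'\subset[\Gamma,\mathfrak g]$.*

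*Proof:* By 2.2.2 it suffices to show that $M\not\subset\mathfrak n$. Suppose that $M\subset\mathfrak n$, so that $\mathfrak n\not\subset\mathfrak g'$. Then there are two root lengths and $p$ divides the index of connection. So $p=2$ and $H$ is split of type $B_r$ or $C_r$. The space $\mathfrak n$ is the sum of the short root spaces and of the common kernel of the long roots in $\mathfrak t$.

In type $C_r$, the kernel of $\theta$ is the hyperplane $\mathfrak t\cap\mathfrak g'$, so $\mathfrak n\subset\mathfrak g'$. In type $B_r$ with $r\ge3$, we have $\mathfrak t=l^r$. Here $\mathfrak t\cap\mathfrak g'$ consists of the vectors with sum zero, and the common kernel is spanned by $(1,\dots,1)$. Therefore $H=SO_{2r+1}$ with $r=2m+1$ and $m\geq1$. By hypothesis $(m,|l|)\neq(1,2)$.

Write the elements of $H$ as matrices in a basis of weight vectors, the first $r$ of which have weights $\varepsilon_1,\dots,\varepsilon_r$. Let $L_0\subset L$ be the inverse image of the standard subgroup $SL_{2m}(l)\subset GL_r(l)\subset H(l)$. It surjects onto $SL_{2m}(l)$.

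Cut the matrices into blocks along $\{1,\dots,2m\}$, $\{r\}$ and the remaining indices. The off-diagonal blocks of elements of $L_0$ are divisible by $2$, so their products vanish in $W_2(l)$. Hence
$$\rho:L_0\to GL_{2m}(W_2(l)),\qquad \rho(g):=g_{rr}^{-1}\,(g_{ij})_{1\le i,j\le 2m},$$
is a homomorphism that lifts the reduction. The upper left $r\times r$ block of an element of $\mathfrak n$ is scalar, so $\rho$ kills $M$. Thus $\rho$ lifts the group $SL_{2m}(l)$ to $W_2(l)$.

Choose $b\in GL_m(l)$ with $\operatorname{tr}b\neq m$. For $m=1$ take $b\notin\{0,1\}$. For $m\ge2$ take $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)\oplus1_{m-2}$. For $a\in\{1,b\}$, write the lift of $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ as
$$g_a=\begin{pmatrix}1+2P_a&\hat a\\ *&1+2S_a\end{pmatrix},$$
where $\hat a$ lifts $a$. The upper right block of $g_ag_c$ is $\hat a+\hat c+2(P_ac+aS_c)$.

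The relation $g_a^2=1$ gives $a+P_aa+aS_a=0$. So $P_1+S_1=1$ and $\operatorname{tr}(P_b+S_b)=m$. The relation $g_1g_b=g_bg_1$ gives $P_1b+S_b=P_b+bS_1$. Taking traces,
$$\operatorname{tr}b=\operatorname{tr}\big((P_1+S_1)b\big)=\operatorname{tr}(P_b+S_b)=m,$$
a contradiction. $\square$

**2.4. The setting and the theorem.** The first four conditions of [13, 2.4] are as follows.

**(i)** The group $G^{\rm ad}$ is simple, and the centre of $\tilde G$ has order prime to $p$.

**(ii)** Each composition factor of $\tilde G(k)$ is non-abelian or has order prime to $|G^{\rm ab}(W_2)|$.

**(iii)** The isogeny $T\to G^{\rm ab}$ is a product of isogenies $T_i\to T_i'$ of non-trivial tori, indexed by a set $I$. Those indexed by a non-empty subset $I_p$ factor through the $p$-th power map of $T_i$. The others have degree prime to $p$.

**(iv)** The sum $\sum_{i\in I_p}\dim T_i$ equals the codimension of $[\operatorname{Lie}(\tilde G_k),\operatorname{Lie}(\tilde G_k)]$ in $\operatorname{Lie}(\tilde G_k)$.

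The fifth condition of [13] concerns $p=2$ and offers two alternatives, (va) and (vb). We will need only the first, and only for the statement modulo $8$.

**(va)** The image of $\prod_{i\in I_2}T_i(W)$ in $G^{\rm ab}(W_3)$ has odd order.

By (i), $G^{\rm ad}=\operatorname{Res}_{W(l)/W}H$ for a finite extension $l$ of $k$ and a group $H$ as in 2.2. The isogeny $\tilde G\to G^{\rm ad}$ is étale, so $\operatorname{Lie}(\tilde G_k)=\mathfrak g$.

**2.4.1. Theorem.** *Assume that (i) to (iv) hold and that $H$ is not $SO_7$ over $\mathbb Z_2$. Let $K$ be a closed subgroup of $G(W)$ that surjects onto $\tilde G(k)$ and onto $G^{\rm ab}(W)$.*

**(a)** *The group $K$ surjects onto $\tilde G(W)$.*

**(b)** *Assume also that $I=I_p$. Let $s=2$; if $p=2$ and (va) holds, we also allow $s=3$. Then $K$ and $G(W)$ have the same image in $\tilde G(W_s)\times G^{\rm ab}(W_s)$, and this image projects isomorphically onto $\tilde G(W_s)\times G^{\rm ab}(k)$.*

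*Proof:* Let $Q:=\prod_{i\in I_p}T_i'$, and let $\delta:G\to Q$ be the natural smooth epimorphism. By (iii) there is a homomorphism $\eta:T\to Q$ such that $\delta(t)=\eta(t)^p$ on $T$. So the differential of $\delta$ kills $\operatorname{Lie}(T_k)$ and induces a surjection
$$\bar\delta:\mathfrak g\to\operatorname{Lie}(Q_k).$$
Its kernel contains $[\mathfrak g,\mathfrak g]=\mathfrak g'$, and by (iv) it equals $\mathfrak g'$. In particular $\mathfrak g'\neq\mathfrak g$. Put $K^{(n)}:=K\cap G^{(n)}$.

**Step 1.** As $p$ divides $|G^{\rm ab}(W_2)|$, condition (ii) shows that $\tilde G(k)$ has no composition factor of order $p$. So $H$ is not $PGL_2$ over $\mathbb Z_2$. Since $|T(k)|$ is prime to $p$, the group $K/K^{(1)}$ has no such factor either. But $K$ surjects onto $Q(W)=Q^{(1)}\times Q(k)$, so the abelian $p$-group $Q^{(1)}/\delta(K^{(1)})$ is a quotient of $K/K^{(1)}$. Hence
$$\delta(K^{(1)})=Q^{(1)}.\tag{4}$$

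**Step 2.** To prove (a) we may replace $K$ by $K\cdot T(W)$. Let $M_n\subset\mathfrak g$ be the image of $K^{(n)}$ under $G^{(n)}\to\operatorname{Lie}(G_k)\to\mathfrak g$. The kernel of this map is $T^{(n)}G^{(n+1)}$. We show by induction on $n$ that
$$\delta(K^{(n)})=Q^{(n)}\qquad\text{and}\qquad M_n=\mathfrak g.\tag{5}$$
Since $\bar\delta$ has kernel $\mathfrak g'$, the first equality implies $M_n+\mathfrak g'=\mathfrak g$.

Let $L$ be the image of $K$ in $G^{\rm ad}(W_2)=H(W_2(l))$. Its reduction contains the image of $\Gamma$. An element of $K$ that maps into $\mathfrak g$ reduces into the $k$-points of the centre of $G$, which form a group of order prime to $p$. So a power of it with exponent prime to $p$ lies in $K^{(1)}$. Thus $L\cap\mathfrak g=M_1$. By (4) and 2.3 we get (5) for $n=1$, and also $\mathfrak g'\subset[\Gamma,\mathfrak g]$.

Assume (5) for $n$, and let $a\in Q^{(n+1)}$. Choose $g\in K^{(n)}$ with $\delta(g)=a$. The image of $g$ in $\mathfrak g$ lies in $\operatorname{Ker}\bar\delta=\mathfrak g'\subset[\Gamma,M_n]$. We can therefore make this image zero by multiplying $g$ by commutators of elements of $K$ with elements of $K^{(n)}$. This does not change $\delta(g)$.

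Now $g=tg'$ with $t\in T^{(n)}$ and $g'\in K^{(n+1)}$. Choose $z\in K^{(n)}$ with $\delta(z)=\eta(t)$. Then $z^pg'\in K^{(n+1)}$ and
$$\delta(z^pg')=\eta(t)^p\delta(g')=\delta(g)=a.$$
This proves the first equality of (5) for $n+1$. By (C) we have $M_{n+1}\supset[M_1,M_n]=\mathfrak g'$, and the second equality follows.

The image of $K$ in $\tilde G(W)$ is closed, so by (5) it contains $\tilde G^{(1)}$. It also surjects onto $\tilde G(k)$. This proves (a).

**Step 3.** We return to the original $K$ and prove (b). Here $Q=G^{\rm ab}$. We have $\delta(T^{(1)})\subset Q^{(s)}$. For $s=2$ this holds because $\delta=\eta^p$ on $T$, and for $s=3$ it follows from (va). So the image of $T(W)$ in $Q(W_s)$ has order prime to $p$, and it injects into $Q(k)$.

An element of $G(W)$ that is trivial in $\tilde G(W_s)$ lies in $T(W)G^{(s)}$. Hence the image of $G(W)$ in $\tilde G(W_s)\times Q(W_s)$ injects into $\tilde G(W_s)\times Q(k)$.

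The group $K$ surjects onto both factors of the last product. A common simple quotient of the two factors would be cyclic of order dividing $|Q(k)|$, hence of order prime to $p$. It would then be a quotient of $\tilde G(k)$, contrary to (ii). By Goursat's lemma $K$ surjects onto the product, and (b) follows. $\square$

**2.4.2. Variants.** **(a)** Step 2 uses neither (ii) nor the surjectivity onto $G^{\rm ab}(W)$. So 2.4.1 (a) remains true if these two assumptions are replaced by (4), provided that $H$ is not $PGL_2$ over $\mathbb Z_2$.

**(b)** For $SO_7$ over $\mathbb Z_2$, the proof goes through as soon as $M_1\not\subset\mathfrak n$, by 2.2.2. This is the case if $K$ surjects onto $\tilde G(\mathbb Z/4\mathbb Z)$.

## §3. Application to symplectic representations

Let $W=\mathbb Z_p$, let $G=GSp_{2d}$, and let $\delta:G\to\mathbb G_m$ be the multiplier. Thus $\tilde G=H=PGSp_{2d}$.

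**3.1. Theorem.** *Assume that $(d,p)\neq(1,2),(1,3)$. Let $K$ be a closed subgroup of $G(\mathbb Z_p)$ that surjects onto $H(\mathbb F_p)$ and onto $\mathbb Z_p^\times$. If $(d,p)=(2,2)$, assume that it surjects onto the product of these two groups. Then $K=G(\mathbb Z_p)$.*

*Proof:* We first show that $K$ surjects onto $H(\mathbb Z_p)$. For $p=2$, conditions (i), (iii) and (iv) hold. If $d\ge3$, then $H(\mathbb F_2)$ is simple and 2.4.1 applies. If $d=2$, then (4) holds by hypothesis and 2.4.2 (a) applies.

For odd $p$ we have $\mathfrak n=0$ and $\mathfrak g'=\mathfrak g$. By 2.2.2 and (C), it suffices to show that the image $L$ of $K$ in $H(\mathbb Z/p^2\mathbb Z)$ meets $\mathfrak g$ non-trivially. Suppose not, so that $L\to H(\mathbb F_p)$ is an isomorphism.

Let $x:=x_\theta(1)\in H(\mathbb Z/p^2\mathbb Z)$, and choose $X\in\mathfrak g$ with $X\cdot x\in L$. The relation $(X\cdot x)^p=1$ reads $(x-1)^{p-1}X=-e_\theta$. By (3), this forces $p=3$ and $X_{-\theta}\neq0$.

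So $d\ge2$, and there is a root $\beta$ of degree $1$. The element $y:=x_\beta(1)$ commutes with $x$. Choose $Y\in\mathfrak g$ with $Y\cdot y\in L$. As $X\cdot x$ and $Y\cdot y$ commute, $(y-1)X=(x-1)Y$. In degree $-1$, the left side is $X_{-\theta}[e_\beta,e_{-\theta}]\neq0$, while the right side is zero by (1). This is a contradiction.

Thus $K\cdot T(\mathbb Z_p)=G(\mathbb Z_p)$ in all cases, and $K$ contains the closed commutator subgroup $D$ of $G(\mathbb Z_p)$. The commutator of $\operatorname{diag}((1+p^n)1_d,1_d)$ with $x_\theta(1)$ is $x_\theta(p^n)$. So 2.2.1, applied at each level, gives $Sp_{2d}^{(1)}\subset D$.

If $(d,p)\neq(2,2)$, then $Sp_{2d}(\mathbb F_p)$ is perfect, so $D=Sp_{2d}(\mathbb Z_p)$ and we are done. If $(d,p)=(2,2)$, then $G(\mathbb Z_2)/Sp_4^{(1)}=H(\mathbb F_2)\times\mathbb Z_2^\times$, and $K$ surjects onto this group. $\square$

**3.2. Abelian varieties.** Let $A$ be an abelian variety of dimension $d$ over a number field $E$, with a polarization of degree prime to $p$. By the Weil pairing, the Galois image $K$ lies in $GSp_{2d}(\mathbb Z_p)$, and $\delta$ restricts to the cyclotomic character. This character is surjective if $E$ is linearly disjoint from $\mathbb Q(\mu_{p^\infty})$. So 3.1 contains [13, Theorem 4.1], which gives the examples [13, 4.1.1 and 4.1.2]. It also supplies the lifting step in the genus $2$ case of [13, 4.2.1].

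## §4. The excluded groups

We show that the exclusion in 2.4.1 is necessary. The integral form of $SO_7$ that we use is classical (see [5]).

**4.1. Proposition.** *Let $W=\mathbb Z_2$, and let $G$ satisfy (i) to (iv) with $\tilde G=H=SO_7$. Then $G(\mathbb Z_2)$ has an open subgroup $K$ that surjects onto $\tilde G(\mathbb F_2)$ and onto $G^{\rm ab}(\mathbb Z_2)$, and whose image in $\tilde G(\mathbb Z/4\mathbb Z)$ has index $2^{14}$.*

*Proof:* Let $\Lambda$ be the root lattice of $E_7$, with the quadratic form $(x,x)/2$. It has rank $7$ and Gram determinant $2$, so its half-discriminant is a unit. Hence $SO(\Lambda\otimes\mathbb Z_2)$ is reductive of type $B_3$, and we may identify it with $H$. Let $\Sigma\subset H(\mathbb Z_2)$ be the rotation subgroup of the Weyl group of $E_7$. Reduction modulo $2$ maps $\Sigma$ isomorphically onto $H(\mathbb F_2)\cong Sp_6(\mathbb F_2)$ (see [2, Ch. VI, §4, Exercise 3]).

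By the description in the proof of 2.3, $\mathfrak n$ has dimension $7$ and $\mathfrak n+\mathfrak g'=\mathfrak g$. Since $\dim\mathfrak g=21$, the subgroup $\mathfrak n\rtimes\Sigma$ of $H(\mathbb Z/4\mathbb Z)$ has index $2^{14}$. Let $K$ be its inverse image in $G(\mathbb Z_2)$.

The group $K$ contains $T(\mathbb Z_2)$ and $G^{(2)}$, and it surjects onto $G(\mathbb F_2)$. The classes of the elements of $K^{(1)}$ surject onto $\operatorname{Lie}(G^{\rm ab}_{\mathbb F_2})$. Indeed, $\bar\delta(\mathfrak n)=\operatorname{Lie}(Q_{\mathbb F_2})$, and the factors indexed by $I\setminus I_2$ are reached from $T$. So $K$ surjects onto $G^{\rm ab}(\mathbb Z_2)$. $\square$

**4.2. Remarks.** **(a)** The group $GSpin_7$ over $\mathbb Z_2$ satisfies (i) to (iv) and (va), and it is among the examples of [13, 2.4.3 (c)]. So 4.1 contradicts [13, 2.4.1 (b)]. The error comes from [12, 1.3], restated as [13, 2.2.5], whose list of exceptions omits $Spin_7$ over $\mathbb Z_2$. As $\Sigma$ is perfect, it lies in the image of $Spin_7(\mathbb Z_2)$. Its inverse image is a finite subgroup that surjects onto $Spin_7(\mathbb F_2)$.

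**(b)** The exclusion of $PGL_2$ over $\mathbb Z_2$ in 2.4.2 (a) is also necessary. T. and V. Dokchitser [4] exhibit a subgroup of index $4$ in $GL_2(\mathbb Z/4\mathbb Z)$ that surjects onto $GL_2(\mathbb F_2)\times(\mathbb Z/4\mathbb Z)^\times$. Their theorem shows that the genus $1$ case of [13, 4.2.1] needs the further condition that the $j$-invariant is not of the form $-4t^3(t+8)$ with $t\in\mathbb Q$.
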